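\documentclass{amsart}
\usepackage{amssymb,array}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}

\begin{document}

\title[The 58 singularity types]{The 58 singularity types of Gorenstein $\mathbb{Q}$-homology projective planes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We reprove the classification, due to Hwang, Keum and Ohashi, of the singularity types of Gorenstein $\Q$-homology projective planes, and construct a surface for each of the 58 types. The proof needs no orbifold Bogomolov--Miyaoka--Yau inequality, no Hasse invariants, no computer, and no classification of log del Pezzo surfaces or of special Enriques surfaces.
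\end{abstract}

\maketitle

\section{Introduction}

By a \textit{Gorenstein $\Q$-homology projective plane} we mean a normal projective complex surface with $b_2=1$ whose only singularities are rational double points. Its \textit{singularity type} is the direct sum of the root lattices of its singular points. As in \cite{HKO}, let ${\bf L}$ be the list of nonzero types that occur. The sub-lists ${\bf L}_{K\equiv0}$, ${\bf L}_{K\not\equiv0}$ and ${\bf L}_{K<0}$ come from the surfaces whose canonical class is, respectively, numerically trivial, numerically nontrivial and anti-ample.

The list ${\bf L}_{K<0}$ is known from the work of Furushima \cite{Fu}, Miyanishi and Zhang \cite{MZ}, and Ye \cite{Ye}. Hwang, Keum and Ohashi \cite{HKO} proved the theorem below, apart from the existence of the types $A_3\oplus3A_2$ and $2A_3\oplus A_2\oplus A_1$. These were supplied by Rams and Sch\"utt \cite{RS} and by Sch\"utt \cite{Sc}, respectively.

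\begin{theorem}\label{main}
The list ${\bf L}$ has exactly $58$ members, as follows.

\medskip
${\bf L}_{K\not\equiv0}={\bf L}_{K<0}$ $(27$ types$):$
$A_1$; $A_2\oplus A_1$; $A_4$; $D_5$, $A_3\oplus2A_1$; $E_6$, $A_5\oplus A_1$, $3A_2$;
$E_7$, $A_7$, $D_6\oplus A_1$, $A_5\oplus A_2$, $2A_3\oplus A_1$, $D_4\oplus3A_1$;
$E_8$, $D_8$, $A_8$, $E_7\oplus A_1$, $A_7\oplus A_1$, $E_6\oplus A_2$, $D_5\oplus A_3$, $2A_4$, $A_5\oplus A_2\oplus A_1$, $D_6\oplus2A_1$, $2D_4$, $2A_3\oplus2A_1$, $4A_2$.

\medskip
${\bf L}_{K\equiv0}$ $(31$ types$):$
$A_9$; $A_8\oplus A_1$; $A_6\oplus A_2\oplus A_1$; $A_5\oplus A_4$; $D_5\oplus A_4$, $A_4\oplus A_3\oplus2A_1$;
$E_6\oplus A_3$, $A_5\oplus A_3\oplus A_1$, $A_3\oplus3A_2$;
$E_7\oplus A_2$, $A_7\oplus A_2$, $D_6\oplus A_2\oplus A_1$, $A_5\oplus2A_2$, $2A_3\oplus A_2\oplus A_1$;
$E_8\oplus A_1$, $D_8\oplus A_1$, $E_7\oplus2A_1$, $A_7\oplus2A_1$, $E_6\oplus A_2\oplus A_1$, $D_5\oplus A_3\oplus A_1$, $2A_4\oplus A_1$, $A_5\oplus A_2\oplus2A_1$, $D_6\oplus3A_1$, $2D_4\oplus A_1$, $2A_3\oplus3A_1$;
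$D_9$, $D_7\oplus2A_1$, $D_6\oplus A_3$, $D_5\oplus D_4$, $D_4\oplus A_3\oplus2A_1$, $3A_3$.
\end{theorem}

The proof in \cite{HKO} starts from the classification of $\Q$-homology projective planes with at least five quotient singularities \cite{HK,Be}, which rests on the orbifold Bogomolov--Miyaoka--Yau inequality. It then lists 127 candidates, and discards 56 by their determinants and 14 by Hasse invariants. The examples are taken from \cite{Ye} and from Kond\=o's Enriques surfaces with finite automorphism group \cite{Ko}. For $K\equiv0$, Sch\"utt \cite{Sc} later found equations for all the families, and Shimada \cite{Sh} recovered the 31 types within a larger computer classification. Jo and Park \cite{JP} avoid the orbifold inequality in a symplectic setting, using Donaldson's theorem and branched covers. They retain the lattice computations of \cite{HKO} and leave the type $D_4\oplus4A_1$ undecided in that setting.

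Our argument has three parts.

First, one embedding into the lattice $E_{10}$ treats $K<0$, $K\equiv0$ and $K>0$ together. The candidates are then read off from Dynkin diagrams, and only ten of them are superfluous. No bound on the number of singular points is needed.

Second, an Euler number count shows that a torsion divisor class of prime order is Cartier away from at most three points. This count (Lemma \ref{three}) removes all ten superfluous candidates.

Third, the examples are built uniformly. Blowing up points of a plane cubic gives the 27 types with $K<0$. One explicit model of the K3 lattice gives 30 of the types with $K\equiv0$, including the two left open in \cite{HKO}. The last type occurs on a quotient of a torus.

Beyond standard surface theory we quote Vinberg's description of the roots of $E_{10}$, the Borel--de Siebenthal algorithm, and three basic facts on K3 surfaces. Each is stated where it is used. Unlike \cite{Sc,Sh}, we do not describe moduli.

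\begin{remark}
Several ingredients have precedents. The use of Vinberg's chamber to find primitive closures in $E_{10}$ is taken from \cite[Section 3]{Sh}. Lemma \ref{regular} is a variant of a classical argument of de Franchis. Covers branched at nodes are used in \cite{DMP}, and even sets of four nodes are studied in \cite{CCM}. Cyclic covers serve in \cite{JP} to exclude types, and the triple cover for $4A_2\oplus A_1$ appears there. The construction with a cubic is classical; see the account of work of Pinkham, Looijenga and M\'erindol in \cite{FMW}. Section \ref{enriques} follows the usual lattice approach to Enriques surfaces, in which rational curves are detected modulo $2$ \cite{Ni2,Sh}. What it adds is a closed formula for a suitable Picard lattice inside the K3 lattice, so that no embedding criterion has to be tested.
\end{remark}

Root lattices are negative definite, and a \textit{root} is a vector of square $-2$. We put $A_0=0$, $D_2=2A_1$ and $D_3=A_3$. The hyperbolic plane is $H$, and $E_{10}=H\oplus E_8$ is the even unimodular lattice of signature $(1,9)$. The symbols $\varepsilon_i$ denote pairwise orthogonal vectors of square $-1$.

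\section{Proof of Theorem \ref{main}}

\subsection{At most 58 types occur.}

\begin{proposition}\label{upper}
Let $\bar S$ be a singular Gorenstein $\Q$-homology projective plane. Its type belongs to the first list of Theorem \ref{main} if $K\not\equiv0$, and to the second if $K\equiv0$.
\end{proposition}

We begin with the topology of $\bar S$ and of its cyclic covers.

\begin{lemma}\label{regular}
Let $\bar Y\to\bar S$ be a connected normal cyclic cover, unramified over the smooth locus and possibly of degree one. Then $\bar Y$ has only rational double points, and $b_1(\bar Y)=b_3(\bar Y)=0$. Hence its Euler number is $e(\bar Y)=2+b_2(\bar Y)$.
\end{lemma}

\begin{proof}
Locally the cover is $\C^2/\Gamma'\to\C^2/\Gamma$ for finite groups $\Gamma'\subset\Gamma\subset SL_2(\C)$, which gives the first claim. The Galois group $G$ acts on the minimal resolution $Y$ of $\bar Y$. The surfaces $Y$ and $\bar Y$ have the same odd Betti numbers, and $H^2(\bar Y,\R)$ is the orthogonal complement of the exceptional curves in $H^2(Y,\R)$.

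If $b_1(Y)\ne0$, choose a holomorphic $1$-form $\omega\neq0$ on $Y$ that is an eigenvector of $G$. The class $\eta$ of $i\,\omega\wedge\bar\omega$ is $G$-invariant and vanishes on rational curves, so
$$\eta\in H^2(\bar Y,\R)^G=H^2(\bar S,\R).$$
It has square zero, and it is nonzero because it pairs positively with a K\"ahler class. This is impossible, since $H^2(\bar S,\R)$ is spanned by an ample class.
\end{proof}

Let $S$ be the minimal resolution of $\bar S$, with canonical class $K$. By the lemma, $e(\bar S)=3$ and $q(S)=0$. Classes of curves span $H^2(S,\Q)$, so $p_g(S)=0$ and $\Num(S)$ is unimodular. Let $R\subset\Num(S)$ be the root lattice generated by the exceptional curves, and let $\bar R$ be its primitive closure. Noether's formula gives
$$d:=K^2=9-\operatorname{rank}R.$$
The class $K$ lies in $R^\perp$, which is positive definite of rank one. So $d\ge0$, and $d=0$ exactly when $K\equiv0$. In that case $S$ is an Enriques surface.

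By Vinberg's theorem \cite{Vi}, the lattice $E_{10}$ has a basis of roots with diagram
\begin{equation}\label{diagram}
\setlength{\arraycolsep}{2pt}
\begin{array}{ccccccccccccccccc}
\alpha_1&-&\alpha_2&-&\alpha_3&-&\alpha_4&-&\alpha_5&-&\alpha_6&-&\alpha_7&-&\alpha_8&-&\alpha_9\\
&&&&|\\
&&&&\alpha_0
\end{array}
\end{equation}
which defines a fundamental chamber for the group generated by the reflections in all roots. Thus every root has coefficients all $\geq0$ or all $\leq0$ in this basis. Moreover, every vector of positive square is carried by an isometry to a vector $h$ with $h\cdot\alpha_i\ge0$ for all $i$.

Deleting $\alpha_9$ leaves an affine diagram. Deleting one of the other vertices leaves a negative definite lattice. These are the nine lattices $P\oplus B$ of Table \ref{tab}, whose rows correspond to $\alpha_0,\alpha_2,\alpha_3,\dots,\alpha_8,\alpha_1$ in this order.

\begin{table}[ht]
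\caption{The nine lattices $P\oplus B$, and the proper root sublattices of finite index in $P$}\label{tab}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c||>{\raggedright\arraybackslash}p{3.9cm}|>{\raggedright\arraybackslash}p{2.6cm}|>{\raggedright\arraybackslash}p{1.9cm}|}
\hline
$P$ & $B$ & I & II & III\\
\hline
$0$ & $A_9$ &&&\\
$A_1$ & $A_8$ &&&\\
$A_2\oplus A_1$ & $A_6$ &&&\\
$A_4$ & $A_5$ &&&\\
\hline
$D_5$ & $A_4$ & ${A_3\oplus2A_1}$ &&\\
\hline
$E_6$ & $A_3$ & ${A_5\oplus A_1}$, $3A_2$ &&\\
\hline
$E_7$ & $A_2$ & $A_7$, ${D_6\oplus A_1}$, ${A_5\oplus A_2}$, ${2A_3\oplus A_1}$ & ${D_4\oplus3A_1}$ & $7A_1$\\
\hline
$E_8$ & $A_1$ & $D_8$, $A_8$, ${E_7\oplus A_1}$, ${A_7\oplus A_1}$, ${E_6\oplus A_2}$, ${D_5\oplus A_3}$, $2A_4$, ${A_5\oplus A_2\oplus A_1}$ & ${D_6\oplus2A_1}$, $2D_4$, ${2A_3\oplus2A_1}$, $4A_2$ & ${D_4\oplus4A_1}$, $8A_1$\\
\hline
$D_9$ & $0$ & ${D_7\oplus2A_1}$, ${D_6\oplus A_3}$, ${D_5\oplus D_4}$ & ${D_4\oplus A_3\oplus2A_1}$, $3A_3$ & ${D_5\oplus4A_1}$, ${A_3\oplus6A_1}$\\
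\hline
\end{tabular}
\end{table}

\begin{lemma}\label{nine}
For some row of Table \ref{tab}, we have $\bar R\cong P\oplus B$ if $d=0$, and $\bar R\cong P$, $B=A_d$ if $d>0$.
\end{lemma}

\begin{proof}
In the unimodular lattice $\Num(S)\oplus\Z\varepsilon_0\oplus\dots\oplus\Z\varepsilon_d$, of signature $(1,10)$, the vector $K+\varepsilon_0+\dots+\varepsilon_d$ is characteristic and has square $-1$. Its orthogonal complement is therefore even and unimodular, hence isometric to $E_{10}$. This complement contains $\bar R\oplus A_d$ as a primitive sublattice, with $A_d$ generated by the vectors $\varepsilon_i-\varepsilon_j$.

The sublattice is negative definite of rank $9$, so it equals $h^\perp$ for some $h\in E_{10}$ with $h^2>0$. We may assume that $h\cdot\alpha_i\ge0$ for all $i$. A root in $h^\perp$ then involves only those $\alpha_i$ that lie in $h^\perp$. Since roots span $h^\perp$ over $\Q$, nine of the $\alpha_i$ lie in $h^\perp$. Being part of a basis of $E_{10}$, they generate $h^\perp$. Hence $\bar R\oplus A_d\cong P\oplus B$ for some row.

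If $d>0$, then $|\det\bar R|=\det R^\perp$ divides $K^2=d$. If $A_d$ were a summand of $P$, the pair $(\bar R,d)$ would be $(A_8,1)$, $(A_6\oplus A_2,1)$, $(A_6\oplus A_1,2)$ or $(A_5,4)$. None of these satisfies the divisibility, so $A_d=B$.
\end{proof}

To pass from $\bar R$ to $R$ we use the algorithm of Borel and de Siebenthal \cite{BdS}, \cite[\S5]{Dy}. It says that every root sublattice of finite index in a root lattice is reached by repeating the following \textit{step}: extend the Dynkin diagram of one irreducible summand, and delete one vertex. The quotient in a single step is cyclic, generated by the deleted root.

A step does not change $A_k$. A proper step replaces $D_k$ by $D_a\oplus D_b$ with $a+b=k$ and $a,b\ge2$. For $E_6$, $E_7$ and $E_8$ the proper steps are those in column I of Table \ref{tab}. Applying these rules repeatedly fills in the table. Column I lists the results of one step. Of the further types, those with at least four summands $A_1$ are in column III, and the others are in column II. Each type in column II is reached in two steps, through $D_6\oplus A_1$, $D_8$, $D_5\oplus A_3$, $E_6\oplus A_2$ or $D_6\oplus A_3$.

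Consequently there is a row of the table for which
\begin{equation}\label{candidates}
R=R_0\quad(K\not\equiv0),\qquad R=R_0\oplus B\quad(K\equiv0),
\end{equation}
where $R_0$ is $P$ or one of the sublattices listed in that row. In both cases $\bar R/R=P/R_0$.

Write $R=\bigoplus R^{(i)}$, with one summand for each singular point. Then $\bar R/R$ is a subgroup of $\bigoplus R^{(i)*}/R^{(i)}$. The \textit{support} of $c\in\bar R/R$ is the set of singular points at which its component is nonzero. The divisor class group of $\bar S$ is $\Pic(S)$ modulo the exceptional curves, so its torsion subgroup $T$ fits into an exact sequence
\begin{equation}\label{torsion}
0\longrightarrow\Pic(S)_{\rm tors}\longrightarrow T\longrightarrow\bar R/R\longrightarrow0.
\end{equation}

\begin{lemma}\label{three}
Let $c\in\bar R/R$ have prime order $p$, and let $w$ be the number of points in its support.
\begin{enumerate}
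\item We have $w\le3$.
\item If $w=3$ and $c$ lifts to an element of order $p$ in $T$, then $\bar S$ has a cyclic cover of degree $p$, branched exactly at the support of $c$, which is again a Gorenstein $\Q$-homology projective plane.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift $c$ to $D\in T$, of order $pk$ say. Let $\bar Y\to\bar S$ be the connected cyclic cover of degree $pk$ defined by $D$. The analytic local class group at the $i$-th singular point is $R^{(i)*}/R^{(i)}$ \cite{Li}, and the local class of $D$ is the component of $c$. So $D$ has local order $p$ on the support of $c$ and is Cartier elsewhere. Thus $\bar Y$ has $k$ points over each point of the support, and $pk$ points over every other point.

The quotient $Z$ of $\bar Y$ by the subgroup of order $p$ is an unramified cover of $\bar S$ of degree $k$. Since $H^2(Z,\Q)$ injects into $H^2(\bar Y,\Q)$, Lemma \ref{regular} gives
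\begin{align*}
0\le b_2(\bar Y)-b_2(Z)&=e(\bar Y)-e(Z)\\
&=pk(3-w)+kw-3k=k(p-1)(3-w).
\end{align*}
This proves (1). In (2) we may take $k=1$. Then $Z=\bar S$ and $b_2(\bar Y)=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
We remove the following cases from \eqref{candidates}.

\medskip
1) \textit{The lattice $R_0$ is in column} III.

Here $R_0=R'\oplus jA_1$, where $R'$ is $0$, $A_3$, $D_4$ or $D_5$. We claim that the projection $P/R_0\to R'^*/R'$ is not injective. Its target has order at most $4$. By comparing determinants, its source has order $8$ or $16$, except for $D_5\oplus4A_1\subset D_9$, where the order is $4$. In that case the projection is not onto. Indeed, a generator of $D_5^*/D_5$ has square $-5/4$ modulo $2$, while squares in $(4A_1)^*$ lie in $\frac12\Z$.

A nonzero element of the kernel is represented by half the sum of the generators of $w>0$ summands $A_1$. Its square $-w/2$ is an even integer, so $w\ge4$. This contradicts Lemma \ref{three}(1).

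\medskip
In the next two cases $S$ is an Enriques surface, so $\Pic(S)_{\rm tors}=\Z/2$.

\medskip
2) $R=4A_2\oplus A_1\subset E_8\oplus A_1$.

The group $\bar R/R$ has order $9$, so $T$ has an element of order $3$, and its image $c$ is nonzero. Each nonzero component of $c$ has square $-2/3$ modulo $2$, so the support consists of three of the $A_2$ points. In the cover given by Lemma \ref{three}(2), these become smooth and the other two singular points are tripled. The cover has type $3A_2\oplus3A_1$, which is not among the candidates \eqref{candidates}.

\medskip
3) $R=D_4\oplus3A_1\oplus A_2\subset E_7\oplus A_2$.

Now $\bar R/R\cong(\Z/2)^2$. So $T$ is a noncyclic $2$-group and has at least three elements of order $2$. By \eqref{torsion}, one of them has nonzero image $c$. Nonzero classes in $D_4^*/D_4$ and $A_1^*/A_1$ have squares $-1$ and $-1/2$ modulo $2$. Hence the support of $c$ consists of the $D_4$ point and two $A_1$ points. The subgroups of index $2$ in the quaternion group are cyclic, so the point of the cover above $D_4$ has type $A_3$. The cover has type $A_3\oplus2A_2\oplus2A_1$, which again is not among the candidates \eqref{candidates}.

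\medskip
For $K\not\equiv0$, the seven middle rows of the table now leave $1+1+1+2+3+6+13=27$ types. For $K\equiv0$, the nine rows leave $1+27+6-2=32$ entries, among which $A_8\oplus A_1$ occurs twice. These are the two lists of Theorem \ref{main}.
\end{proof}

\subsection{Examples for all 58 types.}

By \cite{Ar}, a Dynkin configuration of $(-2)$-curves on a smooth projective surface can be contracted to rational double points on a projective surface. So for a given type $R$ it is enough to find such a configuration on a surface with $b_2=1+\operatorname{rank}R$.

\begin{proposition}\label{dp}
Each of the $27$ types of rank less than $9$ belongs to ${\bf L}_{K<0}$.
\end{proposition}

\begin{proof}
The quadric cone has type $A_1$. Let $R\subset P$ be one of the other types, of rank $n$ with $3\le n\le8$. The lattice $P$ is the orthogonal complement of $K=-3\ell+\sum\varepsilon_i$ in $I=\Z\ell\oplus\Z\varepsilon_1\oplus\dots\oplus\Z\varepsilon_n$, where $\ell^2=1$ \cite[\S8.2]{Do}.

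Let $C$ be a smooth plane cubic with a flex as origin. Since $R$ is reached from $P$ in at most two steps, the finite group $P/R$ is generated by two elements. So there is a homomorphism $\varphi\colon P\to C$ with kernel $R$. As $C$ is divisible, $\varphi$ extends to $I$ with $\varphi(\ell)=0$.

Blow up the points $\varphi(\varepsilon_1),\dots,\varphi(\varepsilon_n)$ in turn, each on the strict transform of $C$, which we continue to call $C$. The resulting surface $S$ has $\Pic(S)=I$, $C\in|-K|$ and $C^2=9-n>0$. A class $\alpha\in P$ restricts trivially to $C$ exactly when $\varphi(\alpha)=0$, that is, when $\alpha\in R$. By the Hodge index theorem and adjunction, the irreducible curves disjoint from $C$ are $(-2)$-curves. Their classes lie in $R$.

Conversely, let $\alpha$ be a root of $R$, and suppose that neither $\alpha$ nor $-\alpha$ is effective. Then $h^0(\alpha-C)=0$ and $h^2(\alpha-C)=h^0(-\alpha)=0$. Riemann--Roch gives $\chi(\alpha-C)=0$, so $h^1(\alpha-C)=0$. A nonzero section of $\mathcal O_C(\alpha)\cong\mathcal O_C$ therefore lifts to $S$, a contradiction. Thus one of $\pm\alpha$ is effective, and its components are disjoint from $C$ because $\alpha\cdot C=0$.

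Hence the curves disjoint from $C$ generate $R$, and so form a configuration of type $R$. After contracting them, $-K$ is nonzero and effective on a surface of Picard number one. It is therefore ample.
\end{proof}

For the types of rank $9$ we use the following result, proved in Section \ref{enriques}.

\begin{theorem}\label{existence}
Let $M=P\oplus B$ be one of the nine lattices of Table \ref{tab}. Let $v\in M$ be either zero, or a vector of square $-6$ not congruent modulo $2M$ to a root of $M$. Put
$$M_v=\{x\in M: x\cdot v\text{ is even}\}.$$
If $R\subset M_v$ is a root sublattice with $M_v/R$ finite cyclic, then some Enriques surface carries a configuration of $(-2)$-curves of type $R$.
\end{theorem}

With $v=0$ we obtain the nine lattices $P\oplus B$ and all types $R_0\oplus B$ with $R_0$ in column I. These are 26 different types, among them $A_3\oplus3A_2$ and $2A_3\oplus A_2\oplus A_1$. Two choices of nonzero $v$ give four more. We use the standard models $D_k=\{\sum x_i\varepsilon_i: x_i\in\Z,\ \sum x_i\text{ even}\}$ and $E_8=D_8+\Z\cdot\frac12\sum\varepsilon_i$.

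\begin{itemize}
\item Let $M=D_9$ and $v=\varepsilon_1+\dots+\varepsilon_6$. A root has only two odd coordinates, so it is not congruent to $v$. Here $M_v=D_6\oplus A_3$, and one step gives $D_4\oplus A_3\oplus2A_1$ or $3A_3$.
\item Let $M=E_8\oplus\Z a$ with $a^2=-2$, and $v=2\varepsilon_1+a$. Both components of $v$ are nonzero modulo $2M$, whereas every root lies in one summand. Here $M_v=D_8\oplus A_1$, and one step gives $D_6\oplus3A_1$ or $2D_4\oplus A_1$.
\end{itemize}

Only the type with five singular points remains. We obtain it from the well-known quotient of a torus by an automorphism of order four (see e.g.\ \cite{Ga}), by dividing further by a free involution.

\begin{proposition}\label{torus}
The type $2A_3\oplus3A_1$ belongs to ${\bf L}_{K\equiv0}$.
\end{proposition}

\begin{proof}
On the real torus $\R^2/\Z^2$, the maps
$$\rho(x,y)=(-y,x),\qquad\tau(x,y)=(x+\tfrac12,\,-y+\tfrac12)$$
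satisfy $\rho^4=\tau^2=(\tau\rho)^2=1$. Both $\tau$ and $\tau\rho^2$ shift one coordinate by $\frac12$, so they have no fixed points. On $A=(\R^2/\Z^2)^2$, the maps $r=(\rho,\rho)$ and $s=(\tau,\tau\rho)$ generate a dihedral group $G$ of order $8$. No element $sr^k=(\tau\rho^k,\tau\rho^{k+1})$ has a fixed point, since one of $k$, $k+1$ is even.

On each factor the linear part of the action is the standard plane representation $V$ of $G$. An isomorphism $V\oplus V\cong V\otimes_\R\C$ makes $A$ a complex torus on which $G$ acts holomorphically, and $r$ has eigenvalues $i,-i$. The map $r$ has $4$ fixed points, which form two $G$-orbits. The map $r^2$ has $12$ further fixed points, which form three orbits. So $A/G$ has singularity type $2A_3\oplus3A_1$.

The space $H^2(A,\R)^G\cong(\wedge^2V\oplus(V\otimes V)\oplus\wedge^2V)^G$ is a line, so $b_2(A/G)=1$. This line is defined over $\Q$ and contains a K\"ahler class, by averaging. Hence $A$ and $A/G$ are projective. Finally $K\equiv0$, because the type has rank $9$.
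\end{proof}

Theorem \ref{main} is now reduced to Theorem \ref{existence}.

\section{Examples from an explicit model of the K3 lattice}\label{enriques}

In this section we prove Theorem \ref{existence}. We use three standard facts; see \cite{Hu} for (a) and (b), and \cite[Theorem 4.2.2]{Ni1} for (c). Let $\Lambda$ be an even unimodular lattice of signature $(3,19)$.

\begin{enumerate}
\item[(a)] Let $N\subset\Lambda$ be a primitive sublattice of signature $(1,m)$. Let $\kappa\in N\otimes\Q$ have positive square and be orthogonal to no root of $N$. Then there are a K3 surface $X$ and an identification $H^2(X,\Z)=\Lambda$ for which $\Pic(X)=N$ and $\kappa$ is ample. (This is the surjectivity of the period map, followed by a change of marking by a sign and reflections.)
\item[(b)] A Hodge isometry of $H^2(X,\Z)$ that fixes an ample class is induced by a unique automorphism of $X$.
\item[(c)] An involution of $X$ that acts by $-1$ on $H^{2,0}(X)$ and has invariant lattice $E_{10}(2)$ has no fixed points. The quotient is then an Enriques surface.
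\end{enumerate}

By \eqref{diagram}, we may write $M=h^\perp\subset E_{10}$ with $h^2>0$. Since $M_v/R$ is finite cyclic, it embeds in $\Q/\Z$. So there is a vector $\xi\in M\otimes\Q$ with
\begin{equation}\label{xi}
R=\{x\in M_v:\xi\cdot x\in\Z\}.
\end{equation}

\medskip
\noindent{\bf The lattices.}\quad
For $x\in E_{10}$ put $g(x)=x+(x\cdot v)v$. Then $g$ induces an involution of $E_{10}/2E_{10}$, and $g(x)^2=x^2-4(x\cdot v)^2$. Define
\begin{gather*}
\Lambda=\{(x,y,u)\in E_{10}\times E_{10}\times H:\ y\equiv g(x)\bmod 2E_{10}\},\\
(x,y,u)^2=\tfrac12(x^2+y^2)+u^2.
\end{gather*}
The congruence implies $y^2\equiv x^2\bmod4$, so $\Lambda$ is even. It has index $2^{10}$ in $E_{10}(\frac12)\oplus E_{10}(\frac12)\oplus H$, whose determinant is $-2^{-20}$. So $\Lambda$ is unimodular, of signature $(3,19)$. The involution
$$\iota(x,y,u)=(x,-y,-u)$$
of $\Lambda$ has invariant lattice $\Lambda^\iota=\{(x,0,0):x\in2E_{10}\}\cong E_{10}(2)$.

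Fix a primitive isotropic vector $u_0\in H$, and set
$$N=\{(x,y,u)\in\Lambda:\ y\cdot h=0,\ u=(\xi\cdot y)u_0\}.$$
Being cut out by linear equations, $N$ is primitive. It is $\iota$-stable and contains $\Lambda^\iota$. On $N$ the quadratic form is $\frac12(x^2+y^2)$, of signature $(1,18)$, and $\xi\cdot y$ is an integer. By \eqref{xi}, the formulas
$$j_\pm(x)=(x,\ \pm x,\ \pm(\xi\cdot x)u_0)$$
define two isometric embeddings $R\to N$. Their images are orthogonal to each other and to $\tilde h=(2h,0,0)$, and $\iota$ exchanges them.

\begin{lemma}\label{roots}
No root of $N$ is orthogonal to $\Lambda^\iota$. The roots of $N$ orthogonal to $\tilde h$ are exactly the vectors $j_\pm(x)$ with $x$ a root of $R$.
\end{lemma}

\begin{proof}
Let $(x,y,u)\in N$ be a root, so that $x^2+y^2=-4$. If one of $x,y$ were zero, the other would lie in $2E_{10}$ and have square divisible by $8$. So both are nonzero, and the first claim follows.

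Suppose that $x\cdot h=0$. Then $x$ and $y$ lie in the even negative definite lattice $M$, so both are roots. As $M$ is primitive in $E_{10}$, we have $y\equiv g(x)\bmod 2M$.

If $x\cdot v$ were odd, then $y\equiv x+v$. So $x\cdot y$ would be odd, hence equal to $\pm1$, and one of $x\pm y$ would be a root congruent to $v$. This is excluded by hypothesis.

Therefore $x\in M_v$ and $y\equiv x\bmod2M$. The vectors $\frac12(x+y)$ and $\frac12(x-y)$ lie in $M$ and their squares add up to $-2$, so one of them is zero. Thus $y=\pm x$. Since $\xi\cdot y\in\Z$, we get $x\in R$ from \eqref{xi}, and the given root is $j_\pm(x)$.
\end{proof}

\medskip
\noindent{\bf The surface.}\quad
The hyperplanes orthogonal to the roots of $N$ are locally finite near $\tilde h$, and by Lemma \ref{roots} none of them contains $\Lambda^\iota$. So we can choose $\kappa\in\Lambda^\iota\otimes\Q$ on none of them, and so close to $\tilde h$ that $\tilde h$ lies in the closure of the chamber of $\kappa$. Let $X$ be given by (a). Then $\kappa$ is ample, and $\tilde h$ is nef with positive square.

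The isometry $\iota$ fixes $\kappa$. It acts by $-1$ on $N^\perp$, since $N\supset\Lambda^\iota$, and hence by $-1$ on $H^{2,0}(X)$. By (b) and (c), it is induced by a free involution of $X$ whose quotient $S$ is an Enriques surface.

By Riemann--Roch, every root of $\Pic(X)$ is effective up to sign. If an effective root is orthogonal to $\tilde h$, so are its components, and these are $(-2)$-curves by the Hodge index theorem. Thus the $(-2)$-curves orthogonal to $\tilde h$ form a base of the root system found in Lemma \ref{roots}. They make up two disjoint configurations of type $R$, which the involution exchanges. Either one maps isomorphically onto a configuration of type $R$ on $S$.

This proves Theorem \ref{existence}, and with it Theorem \ref{main}. \qed

\end{document}
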